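\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Stresses and flexes of coned polytopes and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2024, Connelly, Gortler, Theran and Winter conjectured that every
equilibrium stress of the cone over the 1-skeleton of a closed piecewise
linear surface is orthogonal, in a natural sense, to every infinitesimal
flex. Pachyli, Prosanov and Winter recently verified this for one
distinguished stress of a convex polytope. We settle the general
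conjecture. We show that it is false in every dimension $d\geq 4$, even for
convex polytopes coned at an interior point, and that it can fail along a
hypersurface of cone points. In $\bR^3$ we identify the obstruction as a
pairing between a cohomology class of the flex and a homology class of the
stress. We use this to prove the conjecture for spheres, whenever the cone
point lies in the plane of at most one face, and we give counterexamples of
every positive genus.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{framework} $(G,p)$ in $\bR^d$ consists of a finite simple graph
$G=(V,E)$ and a point $p_i\in\bR^d$ for each $i\in V$. We think of the edges
as bars of fixed length. The \emph{cone over $(G,p)$ at $o$} is obtained by
placing a new vertex at the point $o\in \bR^d$ and joining it to every vertex
of $G$. An \emph{equilibrium stress} of this cone is a pair
$(\omega,\lambda)\in\bR^E\times\bR^V$ such that
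\begin{equation}\label{eq:stress}
\sum_{j:\,ij\in E}\omega_{ij}(p_i-p_j)+\lambda_i(p_i-o)=0
\quad\mbox{for all $i\in V$.}
\end{equation}
Here $\lambda_i$ is the weight on the bar from $o$ to $p_i$, and equilibrium
at $o$ follows by summing over $i$. An \emph{infinitesimal flex} of the cone,
normalised so that $o$ does not move, is a map $u:V\to\bR^d$ such that
\begin{equation}\label{eq:flex}
(p_i-o)\cdot u_i=0 \mbox{ for all $i\in V$},\qquad
(p_i-p_j)\cdot(u_i-u_j)=0 \mbox{ for all $ij\in E$.}
\end{equation}
We will refer to these simply as stresses and flexes.

Cones over the 1-skeleta of convex polytopes often have non-trivial flexes,
since they may have very few edges. Nevertheless, Winter showed that they
cannot be deformed continuously.

\begin{thm}[\cite{Win}]
The cone over the 1-skeleton of a convex polytope at an interior point is
rigid.
\end{thm}

Such a cone carries a distinguished stress, the \emph{Wachspress stress},
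whose weights are given by volumes of faces of the polar polytope
\cite{Izm,PPW}. Connelly, Gortler, Theran and Winter \cite{CGTW} asked whether
this stress makes the cone prestress stable in the sense of \cite{CW}. They
reduced the question to the vanishing of the vector
\[
D(\lambda,u)=\sum_{i\in V}\lambda_iu_i ,
\]
which we will call the \emph{defect} of the stress $(\omega,\lambda)$ and the
flex $u$. The statement they needed became known as the weak stress-flex
conjecture. Pachyli, Prosanov and Winter deduced it from a vector-valued
Schl\"afli formula.

\begin{thm}[\cite{PPW}]\label{thm:weak}
Let $(\omega,\lambda)$ be the Wachspress stress of the cone over a convex
polytope at an interior point. Then $D(\lambda,u)=0$ for every flex $u$, and
the cone is prestress stable.
\end{thm}

We say that a cone is \emph{stress-flex orthogonal} if $D(\lambda,u)=0$ for
all its stresses and all its flexes. The strong stress-flex conjecture asserts
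that neither convexity nor the choice of stress is relevant in Theorem
\ref{thm:weak}.

\begin{con}[\cite{CGTW}, see also {\cite[Conjecture 6.1]{PPW}}]\label{con:strong}
Every cone over the 1-skeleton of a closed piecewise linear surface in
$\bR^d$, and in particular of the boundary of a convex $d$-polytope, is
stress-flex orthogonal.
\end{con}

Theorem \ref{thm:weak} implies the conjecture for simple polytopes coned at an
interior point, as these have no other stresses. An argument of Dewar
\cite[Remark 6.2]{PPW} deals with generic stresses and flexes. The general case
is left open in \cite{PPW}.

In this paper we show that the truth of Conjecture \ref{con:strong} depends on
the dimension and on the topology of the surface. Our main result is that it
fails for every $d\geq 4$. The counterexamples are convex polytopes coned at
interior points, so they do not depend on which non-convex surfaces or cone
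points one chooses to admit. We also prove that the conjecture is true for all
convex 3-polytopes coned at interior points, and more generally for spheres in
$\bR^3$, and that it is false for orientable surfaces in $\bR^3$ of each
positive genus.

The paper is arranged as follows. Section \ref{sec:cones} collects the facts
we need about cones. In Section \ref{sec:ext} we prove Theorem \ref{thm:ext},
which says that, when $d\geq4$, an arbitrary subgraph of a convex $d$-polytope
can be placed in another convex polytope without losing any of its flexes. We
use this in Section \ref{sec:counter} to obtain our counterexamples, Theorems
\ref{thm:counter} and \ref{thm:hyper}. Section \ref{sec:three} gives a formula
for the defect in $\bR^3$ and the positive result for spheres, Theorem
\ref{thm:sphere}. Surfaces of positive genus are treated in Section
\ref{sec:genus}.

\section{Coned frameworks}\label{sec:cones}

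Consider the cone over $(G,p)$ at $o$. A map $u:V\to\bR^d$ is
\emph{tangential} if $(p_i-o)\cdot u_i=0$ for all $i\in V$. For an edge $e=ij$
we put
\[
s_e(u)=(p_i-p_j)\cdot(u_i-u_j).
\]
Thus the flexes are the tangential maps for which every $s_e(u)$ is zero. When
$o=0$ and $u$ is tangential we have
\begin{equation}\label{eq:strain}
s_e(u)=-(p_i\cdot u_j+p_j\cdot u_i).
\end{equation}
Taking the scalar product of Equation (\ref{eq:stress}) with $u_i$ and summing
over $i$ gives the following standard fact.

\begin{lem}\label{lem:work}
If $(\omega,\lambda)$ is a stress and $u$ is tangential, then
$\sum_{e\in E}\omega_es_e(u)=0$.
\end{lem}

The next result shows that a counterexample to Conjecture \ref{con:strong}
must have its cone point in a special position. The idea is the same as in
Dewar's argument \cite[Remark 6.2]{PPW}. We include a proof since we will show
later that the result is best possible.

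\begin{prop}\label{prop:generic}
For every framework $(G,p)$ in $\bR^d$ there is a non-zero polynomial $\Phi$
on $\bR^d$ such that the cone over $(G,p)$ at $o$ is stress-flex orthogonal
whenever $\Phi(o)\neq0$.
\end{prop}

\begin{proof}
Regard (\ref{eq:stress}) as a linear system in $(\omega,\lambda)$ whose
coefficients are polynomials in $o$. Let $\Phi$ be a largest minor of this
system which is not identically zero, and suppose that $\Phi(o)\neq 0$. The
rank of the system is constant near $o$, so each stress $(\omega,\lambda)$ at
$o$ belongs to a family of stresses which depends smoothly on the cone point.
Differentiating (\ref{eq:stress}) in a direction $t\in\bR^d$, we obtain
\[
\sum_{j:\,ij\in E}\omega'_{ij}(p_i-p_j)+\lambda'_i(p_i-o)=\lambda_i t
\quad\mbox{for all $i\in V$.}
\]
Let $u$ be a flex. Taking the scalar product with $u_i$ and summing over $i$
gives $t\cdot D(\lambda,u)=0$. Since $t$ is arbitrary, $D(\lambda,u)=0$.
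\end{proof}

We will need two results about convex polytopes. The first is the only
property of the Wachspress stress that our proofs use.

\begin{thm}[\cite{Izm}, see {\cite[Section 3]{PPW}}]\label{thm:wach}
The cone over the 1-skeleton of a convex $d$-polytope at an interior point has
a stress $(\omega^*,\lambda^*)$, the Wachspress stress, with
$\omega^*_e\neq0$ for every edge $e$ of the polytope.
\end{thm}

\begin{thm}[\cite{Bal}]\label{thm:bal}
The graph of a convex $k$-polytope is $k$-connected.
\end{thm}

Recall also that a vertex of a convex $d$-polytope is \emph{simple} if it lies
on exactly $d$ facets. A simple vertex is incident with exactly $d$ edges, and
their directions form a basis of $\bR^d$.

\section{Extending flexes to convex polytopes}\label{sec:ext}

In this section we show that, for $d\geq 4$, the rest of a convex polytope need
not impose any constraint on the flexes of a given subgraph. We first construct
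the polytope. The subgraphs of a polytope are always taken with their given
vertex positions.

\begin{lem}\label{lem:construct}
Let $Q$ be a convex $d$-polytope with $d\geq4$ and let $H=(W,F)$ be a subgraph
of its graph. Then there is a convex $d$-polytope $P\supseteq Q$ whose graph
$G=(V,E)$ has the following properties:
\begin{enumerate}
\item[(a)] $H$ is an induced subgraph of $G$;
\item[(b)] every vertex in $V\setminus W$ is simple;
\item[(c)] $G-W$ is non-empty and connected.
\end{enumerate}
\end{lem}

\begin{proof}
We regard the vertices and edges of $H$ as faces of $Q$ and call them
\emph{cells}. We also count the empty set as a cell, of dimension $-1$. For
each cell $c$ we will choose $d-\dim c$ hyperplanes which contain $\aff c$,
meet $Q$ exactly in $c$, and have $Q$ on one side.

When $c\neq\emptyset$, the hyperplanes with these properties form a non-empty
open subset of the projective space of all hyperplanes through $\aff c$. When
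$c=\emptyset$, we take a simplex with $Q$ in its interior and choose our $d+1$
hyperplanes close to its $d+1$ facet hyperplanes, so that they still bound a
simplex containing $Q$ in its interior. We make all the choices one at a time,
subject to the following rule.
\begin{enumerate}
\item[$(*)$] Let $X$ be $\bR^d$ or an intersection of hyperplanes already
chosen. Then the new hyperplane, chosen for the cell $c$, does not contain $X$
unless $X\subseteq\aff c$.
\end{enumerate}
This is possible because there are finitely many sets $X$, and each one with
$X\not\subseteq\aff c$ excludes only a proper projective subspace of the
hyperplanes through $\aff c$.

Let $P$ be the intersection of the closed half-spaces which contain $Q$ and are
bounded by the chosen hyperplanes. Then $P$ is a convex $d$-polytope
containing $Q$.

Let $c$ be a non-empty cell. By $(*)$, each of the $d-\dim c$ hyperplanes
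chosen for $c$ lowers the dimension of the intersection of the previous ones,
so together they intersect in $\aff c$. Hence $P\cap\aff c$ is a face of $P$.
It follows that each vertex of $H$ is a vertex of $P$. If $c$ is an edge of
$H$, then $P\cap\aff c$ is a segment containing the two ends of $c$. These are
vertices of $P$, so $P\cap \aff c=c$ and $c$ is an edge of $P$.

Each facet of $P$ spans one of the chosen hyperplanes, and this hyperplane
meets $Q$ in a cell. Thus
\begin{enumerate}
\item[$(**)$] each facet of $P$ contains at most two vertices of $W$, and if it
contains two then they are adjacent in $H$.
\end{enumerate}
Since every edge of $P$ lies in a facet, this proves (a).

Let $x$ be a vertex of $P$ which is not in $W$. We have $P\cap\aff c=c$ for
every cell $c$, so $x$ lies in none of the sets $\aff c$. List the chosen
hyperplanes through $x$ in the order in which they were chosen. The
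intersection of those which precede a given one contains $x$, so by $(*)$ it is
not contained in the given one. Hence the list has at most $d$ members. This
proves (b).

Each facet of $P$ has dimension $d-1\geq3$. By Theorem \ref{thm:bal} and
$(**)$, its vertices outside $W$ induce a non-empty connected subgraph of $G$.
Two adjacent facets share a face of dimension $d-2\geq 2$. This face has at
least three vertices, so one of them lies outside $W$. Since any two facets
are joined by a sequence of adjacent facets, (c) follows.
\end{proof}

We next show that properties (b) and (c) leave room for only one system of
forces in equilibrium outside $H$.

\begin{lem}\label{lem:pinned}
Let $P$, $G$ and $H$ be as in Lemma \ref{lem:construct}, let $o$ be an interior
point of $P$, and put $U=V\setminus W$ and $E'=E\setminus F$. Suppose that
$\omega\in\bR^{E'}$ satisfies
\begin{equation}\label{eq:pinned}
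\sum_{j:\,ij\in E}\omega_{ij}(p_i-p_j)\in\bR\,(p_i-o)
\quad\mbox{for all $i\in U$.}
\end{equation}
Then $\omega$ is a scalar multiple of $\omega^*|_{E'}$.
\end{lem}

\begin{proof}
Let $i\in U$. The vectors $p_i-p_j$ with $ij\in E$ form a basis of $\bR^d$ by
(b). Hence the weightings of the edges at $i$ which satisfy
(\ref{eq:pinned}) at $i$ form a 1-dimensional space. By Theorem
\ref{thm:wach} this space is spanned by the restriction of $\omega^*$, so there
is a scalar $c_i$ with $\omega_{ij}=c_i\omega^*_{ij}$ for all $ij\in E$. If
$i,j\in U$ are adjacent then $c_i=c_j$, since $\omega^*_{ij}\neq0$. Property
(c) now implies that all the $c_i$ are equal. The lemma follows since, by (a),
every edge in $E'$ has an end in $U$.
\end{proof}

We can now describe the stresses of the cone over $G$, and the restrictions of
its flexes to $W$, in terms of $H$ alone.

\begin{thm}\label{thm:ext}
Let $Q$ be a convex $d$-polytope with $d\geq4$ and let $H$ be a subgraph of its
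graph. Then there is a convex $d$-polytope $P\supseteq Q$, whose graph $G$
contains $H$, such that the following hold for the cones at every interior
point $o$ of $P$.
\begin{enumerate}
\item[(i)] Every flex of the cone over $H$ extends to a flex of the cone
over $G$.
\item[(ii)] The space of stresses of the cone over $G$ is the direct sum of the
space of stresses of the cone over $H$, extended by zero, and the line spanned
by the Wachspress stress.
\end{enumerate}
In particular, if the cone over $H$ is not stress-flex orthogonal, then neither
is the cone over $G$.
\end{thm}

\begin{proof}
Let $P$ be given by Lemma \ref{lem:construct} and define $U$ and $E'$ as in
Lemma \ref{lem:pinned}.

Let $\mathcal T$ be the space of tangential maps $v:V\to\bR^d$ which vanish on
$W$, and define $L:\mathcal T\to\bR^{E'}$ by $L(v)=(s_e(v))_{e\in E'}$. For
$\omega\in\bR^{E'}$ we have
\[
\omega\cdot L(v)=\sum_{i\in U}v_i\cdot\sum_{j:\,ij\in E}\omega_{ij}(p_i-p_j).
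\]
Thus $\omega$ is orthogonal to the image of $L$ if and only if it satisfies
(\ref{eq:pinned}). By Lemma \ref{lem:pinned}, the image of $L$ is the
hyperplane orthogonal to $\omega^*|_{E'}$.

Take a flex of the cone over $H$ and extend it by zero to a tangential map
$\bar u$ on $V$. Then $s_e(\bar u)=0$ for all $e\in F$, so Lemma
\ref{lem:work} gives $\sum_{e\in E'}\omega^*_es_e(\bar u)=0$. Hence there is a
$v\in\mathcal T$ with $s_e(v)=s_e(\bar u)$ for all $e\in E'$. The map
$\bar u-v$ is a flex of the cone over $G$ which agrees with $\bar u$ on $W$.
This proves (i).

Now take a stress of the cone over $G$. By Lemma \ref{lem:pinned}, we can
subtract a unique multiple of the Wachspress stress from it to obtain a stress
$(\omega,\lambda)$ with $\omega|_{E'}=0$. Equation (\ref{eq:stress}) then gives
$\lambda_i=0$ for all $i\in U$, so $(\omega,\lambda)$ is a stress of the cone
over $H$ extended by zero. This proves (ii).

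Finally, extending a stress by zero and a flex as in (i) does not change their
defect.
\end{proof}

\section{Counterexamples in dimension at least four}\label{sec:counter}

By Theorem \ref{thm:ext}, we only need to find a subgraph of a convex polytope
whose cone is not stress-flex orthogonal. A triangle will do. We use
$e_1,\ldots,e_d$ to denote the standard basis of $\bR^d$.

\begin{thm}\label{thm:counter}
For every $d\geq4$ there is a convex $d$-polytope, with the origin in its
interior, whose cone at the origin is not stress-flex orthogonal. Hence
Conjecture \ref{con:strong} is false in every dimension $d\geq 4$.
\end{thm}

\begin{proof}
Put $p_1=e_1$, $p_2=e_2$, $p_3=-e_1-e_2$ and
$Q=\conv\{p_1,p_2,p_3,\pm e_3,\ldots,\pm e_d\}$. The origin is an interior
point of $Q$. For $1\leq i<j\leq 3$ there is a linear function which takes the
value $1$ at $p_i$ and $p_j$, the value $-2$ at the third point, and the value
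$0$ at $\pm e_3,\ldots,\pm e_d$. Hence the triangle $H$ on $p_1,p_2,p_3$ is a
subgraph of the graph of $Q$.

Since $p_1+p_2+p_3=0$, we obtain a stress of the cone over $H$ by putting
$\omega_{ij}=1$ on each edge and $\lambda_i=-3$ at each vertex. We obtain a
flex by putting $u_1=u_2=u_3=e_3$. Their defect is $-9e_3\neq0$, and the result
follows from Theorem \ref{thm:ext}.
\end{proof}

In this example the cone point is coplanar with three vertices. One might hope
to rescue the conjecture by excluding stresses which come from such flat
subframeworks. Our next result shows that this does not help. It also shows
that the exceptional set in Proposition \ref{prop:generic} can have
codimension one. The proof uses the stresses and flexes of complete bipartite
frameworks on quadrics, which go back to Bolker and Roth \cite{BR} and
Whiteley \cite{Whi}.

\begin{lem}\label{lem:bip}
Let $H$ be the complete bipartite graph with parts $A$ and $B$, and let $p$ be
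a realisation of $H$ in $\bR^d$ such that $\{p_i:i\in A\}$ is a basis. Suppose
that a symmetric matrix $J$ and scalars $\kappa_i$ satisfy
\[
p_i^TJp_i=0\mbox{ for all $i\in A\cup B$},\qquad
\sum_{i\in A\cup B}\kappa_ip_ip_i^T=0,
\]
and put $g=\sum_{i\in A\cup B}\kappa_ip_i$. Then the cone over $(H,p)$ at the
origin has a stress and a flex with defect $-2Jg$.
\end{lem}

\begin{proof}
Put $u_i=Jp_i$ for $i\in A$ and $u_j=-Jp_j$ for $j\in B$. Then $u$ is
tangential, and it is a flex by Equation (\ref{eq:strain}).

Let $\{p_i^*:i\in A\}$ be the basis dual to $\{p_i:i\in A\}$. For $i\in A$ and
$j\in B$ put $\omega_{ij}=\kappa_j\,(p_i^*\cdot p_j)$. Then
\[
\sum_{i\in A}\omega_{ij}p_i=\kappa_jp_j,\qquad
\sum_{j\in B}\omega_{ij}p_j=\Big(\sum_{j\in B}\kappa_jp_jp_j^T\Big)p_i^*
=-\Big(\sum_{k\in A}\kappa_kp_kp_k^T\Big)p_i^*=-\kappa_ip_i .
\]
Hence Equation (\ref{eq:stress}) holds with
\[
\lambda_i=-\kappa_i-\sum_{j\in B}\omega_{ij}\quad(i\in A),\qquad
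\lambda_j=\kappa_j-\sum_{i\in A}\omega_{ij}\quad(j\in B).
\]
The same two identities give $\sum_{i\in A}\lambda_ip_i=-g$ and
$\sum_{j\in B}\lambda_jp_j=g$. Therefore $D(\lambda,u)=-2Jg$.
\end{proof}

\begin{thm}\label{thm:hyper}
For every $d\geq4$ there are a convex $d$-polytope $P$, a subgraph $H$ of its
graph and a non-empty smooth hypersurface $Z$ in the interior of $P$ such that,
for every $o\in Z$:
\begin{enumerate}
\item[(i)] no hyperplane through $o$ contains $d$ vertices of $H$;
\item[(ii)] the cone over $P$ at $o$ has a flex, and a stress supported on the
cone over $H$, with non-zero defect.
\end{enumerate}
\end{thm}

\begin{proof}
Let $N=\binom{d+1}{2}$, let $J$ be the diagonal matrix with diagonal
$(1,1,-1,-1,1,\ldots,1)$, and let $K=\{x\in\bR^d:x\neq0,\ x^TJx=0\}$. The curve
\[
\gamma(t)=(\cos t,\sin t,\cos2t,\sin2t,0,\ldots,0)
\]
lies on $K$. Put $t_i=2\pi i/N$ for $1\leq i\leq N$. For points $p_i$ close to
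$\gamma(t_i)$ we consider the polytope
\[
Q=\conv\big(\{p_1,\ldots,p_N\}\cup\{\pm e_k:5\leq k\leq d\}\big).
\]

We first take $p_i=\gamma(t_i)$. These points span the first four coordinate
directions and sum to zero, so the origin is an interior point of $Q$. For
$i\neq j$ there is an affine function $\ell$ of the first four coordinates with
\[
\ell(\gamma(t))=(1-\cos(t-t_i))(1-\cos(t-t_j)).
\]
It vanishes at $p_i$ and $p_j$ and is positive at the other points $p_k$. Its
value at $\pm e_5,\ldots,\pm e_d$ is the mean of $\ell(\gamma(t))$, which is
also positive. Hence $p_ip_j$ is an edge of $Q$. If the points $p_k$ are
perturbed slightly then $\ell$ can be adjusted to keep these signs, so every
$p_ip_j$ remains an edge of $Q$, and the origin remains an interior point.

The form $x^TJx$ is irreducible and $K$ is a smooth real hypersurface. Hence
any quadratic form which vanishes on a non-empty open subset of $K$ is a
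multiple of $x^TJx$, and no non-zero linear form vanishes on such a subset. We
may therefore choose the points $p_i\in K$ close to $\gamma(t_i)$, one at a
time, in such a way that any $d$ of them are linearly independent and the
matrices $p_ip_i^T$ span the hyperplane $\{X:\tr(JX)=0\}$ in the
$N$-dimensional space of symmetric matrices. There is then a linear dependence
$\sum_i\kappa_ip_ip_i^T=0$, which is unique up to scaling.

We may assume that $g=\sum_i\kappa_ip_i$ is non-zero. Indeed, if $g=0$, choose
$k$ with $\kappa_k\neq0$ and replace $p_k$ by $\rho p_k$ for some $\rho\neq1$
close to $1$. This preserves all the above properties, replaces $\kappa_k$ by
$\kappa_k/\rho^2$, and replaces $g$ by $(\rho^{-1}-1)\kappa_kp_k\neq0$.

Let $M(o)$ be the $N\times N$ matrix whose columns are the symmetric matrices
$(p_i-o)(p_i-o)^T$, written in some fixed basis. Then $M(0)$ has rank $N-1$,
its kernel is spanned by $\kappa$, and its image is annihilated by
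$X\mapsto\tr(JX)$. Hence the derivative of $\det M$ at $0$ in the direction
$t$ is a fixed non-zero multiple of
\[
\sum_i\kappa_i\tr\big(J(p_it^T+tp_i^T)\big)=2\,t^TJg .
\]
Since $Jg\neq0$, the zeros of $\det M$ in a small neighbourhood of the origin
form a smooth hypersurface $Z$. On $Z$ the rank of $M(o)$ is $N-1$, so we can
choose $\kappa(o)$ and $J(o)$, depending continuously on $o\in Z$ and equal to
$\kappa$ and $J$ at $o=0$, with
\[
(p_i-o)^TJ(o)(p_i-o)=0\mbox{ for all $i$},\qquad
\sum_i\kappa_i(o)(p_i-o)(p_i-o)^T=0.
\]
After shrinking the neighbourhood we may assume, for all $o\in Z$, that $o$ is
an interior point of $Q$, that any $d$ of the vectors $p_i-o$ are linearly
independent, and that $J(o)\sum_i\kappa_i(o)(p_i-o)\neq0$.

Let $H$ be the complete bipartite graph with parts $\{1,\ldots,d\}$ and
$\{d+1,\ldots,N\}$. It is a subgraph of the graph of $Q$, and (i) holds. By
Lemma \ref{lem:bip}, applied to the points $p_i-o$, the cone over $H$ at each
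$o\in Z$ has a stress and a flex with non-zero defect. Statement (ii) now holds
for the polytope $P$ given by Theorem \ref{thm:ext}.
\end{proof}

\section{Surfaces in three dimensions}\label{sec:three}

Property (c) of Lemma \ref{lem:construct} cannot be achieved in general when
$d=3$, because a cycle separates the 2-sphere. In this section we show that the
conjecture is in fact true for spheres in $\bR^3$. Our method is to integrate a
closed cochain over the surface, as in Maxwell's classical correspondence
between stresses and polyhedral liftings \cite{Max,CrW}.

A \emph{polygonal surface} $S$ is a finite cell decomposition of a closed
surface, whose 1-skeleton is a simple graph $G=(V,E)$ and whose faces are
bounded by cycles of $G$, together with an injective map $p:V\to\bR^3$ which
sends the vertices of each face into a plane. The faces need not be convex and
the surface may intersect itself.

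We take the cone point to be the origin. A face is \emph{singular} if the
affine hull of its vertices contains the origin, and is \emph{regular}
otherwise. For each regular face $f$ we can choose $n_f\in\bR^3$ with
$n_f\cdot p_i=1$ for all vertices $i$ of $f$. Let $S^\circ$ be the subcomplex
of $S$ consisting of $G$ and the regular faces. We assume throughout this
section that every edge lies on a regular face. This implies that $p_i$ and
$p_j$ are linearly independent for all $ij\in E$.

Let $u$ be a flex of the cone over $(G,p)$ and put
$r_i=(p_i\times u_i)/\|p_i\|^2$. Since $u$ is tangential, we have
$u_i=r_i\times p_i$. For an edge $e=ij$, Equation (\ref{eq:strain}) gives
\[
0=s_e(u)=-(r_i-r_j)\cdot(p_i\times p_j).
\]
Hence there are unique scalars $a,b$ with
\begin{equation}\label{eq:ab}
r_i-r_j=ap_i+bp_j ,
\end{equation}
and we define $\eta_{ij}=a+b$. Given a stress $(\omega,\lambda)$, we also
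define $\sigma_{ij}=\omega_{ij}\,p_i\times p_j$. Note that
$\eta_{ji}=-\eta_{ij}$ and $\sigma_{ji}=-\sigma_{ij}$.

\begin{lem}\label{lem:pairing}
The function $\eta$ is a real 1-cocycle on $S^\circ$, the function $\sigma$ is
a 1-cycle with coefficients in $\bR^3$, and
\[
D(\lambda,u)=\sum_{ij\in E}\eta_{ij}\,\sigma_{ij}.
\]
\end{lem}

\begin{proof}
If $ij$ lies on a regular face $f$, then Equation (\ref{eq:ab}) gives
$\eta_{ij}=n_f\cdot(r_i-r_j)$. Hence $\eta$ sums to zero around $f$. By
Equation (\ref{eq:stress}), the vector $\sum_j\omega_{ij}p_j$ is a multiple of
$p_i$, so $\sum_j\sigma_{ij}=0$ for all $i\in V$. Thus $\eta$ is a cocycle and
$\sigma$ is a cycle.

Using Equation (\ref{eq:stress}) again we obtain
\begin{align*}
D(\lambda,u)=\sum_{i\in V}r_i\times\lambda_ip_i
&=\sum_{i\in V}r_i\times\sum_{j:\,ij\in E}\omega_{ij}(p_j-p_i)\\
&=\sum_{ij\in E}\omega_{ij}\,(r_i-r_j)\times(p_j-p_i).
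\end{align*}
The lemma now follows since
$(ap_i+bp_j)\times(p_j-p_i)=(a+b)\,p_i\times p_j$.
\end{proof}

Lemma \ref{lem:pairing} says that the defect is the natural pairing of the
classes $[\eta]\in H^1(S^\circ;\bR)$ and $[\sigma]\in H_1(S^\circ;\bR^3)$. This
gives our positive result.

\begin{thm}\label{thm:sphere}
Let $S$ be a polygonal surface in $\bR^3$ in which every edge lies on a regular
face. Then the flexes of the cone over $S$ which have zero defect with every
stress form a subspace of codimension at most $\dim H^1(S^\circ;\bR)$ in the
space of all flexes.

In particular, if $S$ is a sphere with at most one singular face, then the cone
over $S$ is stress-flex orthogonal. This includes the cone over any convex
3-polytope at an interior point.
\end{thm}

\begin{proof}
The map $u\mapsto[\eta]$ is linear. If $[\eta]=0$, then there are scalars
$\theta_i$ with $\eta_{ij}=\theta_i-\theta_j$ for all $ij\in E$, and Lemma
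\ref{lem:pairing} gives
\[
D(\lambda,u)=\sum_{i\in V}\theta_i\sum_{j:\,ij\in E}\sigma_{ij}=0
\]
for every stress. This proves the first statement.

Suppose that $S$ is a sphere with at most one singular face. Each edge lies on
two faces, and hence on a regular face. The complex $S^\circ$ is a sphere or a
disc, so $H^1(S^\circ;\bR)=0$.
\end{proof}

We end the section by showing that two singular faces cannot be allowed.

\begin{prop}\label{prop:prism}
There is a convex triangular prism in $\bR^3$, with exactly two singular faces,
whose cone at the origin is not stress-flex orthogonal.
\end{prop}

\begin{proof}
Consider the prism defined by $x\geq0$, $y\geq0$ and $1+|z|\leq x+y\leq2$. Its
singular faces are the triangle with vertices $p_1=(1,0,0)$, $p_2=(2,0,1)$,
$p_3=(2,0,-1)$, and the triangle $p_4p_5p_6$ obtained from it by exchanging $x$
and $y$. Since $p_2+p_3=4p_1$, we obtain a stress by putting
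\[
(\omega_{12},\omega_{13},\omega_{23})=(-4,-4,1),\qquad
(\lambda_1,\lambda_2,\lambda_3)=(-8,2,2),
\]
and all other weights equal to zero. Put $u_1=(0,1,0)$, $u_4=(-1,0,0)$ and
$u_i=0$ otherwise. Each velocity is perpendicular to the plane of its own
triangle, and $(p_1-p_4)\cdot(u_1-u_4)=0$, so $u$ is a flex. We have
$D(\lambda,u)=(0,-8,0)$.
\end{proof}

\section{Surfaces of positive genus}\label{sec:genus}

We now show that the topological obstruction in Theorem \ref{thm:sphere} occurs
even when there are no singular faces.

\begin{thm}\label{thm:genus}
For every $g\geq1$ there is an embedded orientable polygonal surface of genus
$g$ in $\bR^3$, all of whose faces are convex and regular, such that its cone
at the origin is not stress-flex orthogonal. When $g=1$ the surface can be
chosen to have twelve vertices and twelve quadrilateral faces.
\end{thm}

\begin{proof}
We consider the torus first.

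\medskip
\textbf{Case 1}: $g=1$. Let $S$ be the boundary of the solid
\[
\{(x,y,z):|x|+|y|+|z|\leq3,\ \tfrac12|x|+|y|\geq1\},
\]
which is an octahedron with a vertical rhombic tunnel. Its twelve vertices are
obtained from
\[
a=(3,0,0),\quad a'=(0,3,0),\quad b=(2,0,1),\quad c=(0,1,2)
\]
by changing the signs of coordinates. Put $\bar b=(2,0,-1)$ and
$\bar c=(0,1,-2)$. Up to changes of sign, the faces are the convex
quadrilaterals $aa'cb$ (eight faces) and $bc\bar c\bar b$ (four faces), and the
edges are $ab$, $b\bar b$, $a'c$, $c\bar c$, $aa'$ and $bc$. None of the face
planes contains the origin.

Put $\omega=1$ on the four edges of the square with vertices $\pm a,\pm a'$,
put $\lambda=-2$ at these four vertices, and let all other weights be zero. The
two neighbours of each vertex of the square sum to zero, so this is a stress.

Every vertex lies in exactly one of the planes $y=0$ and $x=0$. Define
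\[
u(x,0,z)=(-z\sgn x,\,0,\,|x|),\qquad u(0,y,z)=(0,\,4z\sgn y,\,-4|y|).
\]
On each of the triangles $ab\bar b$, $a'c\bar c$ and their mirror images, $u$
is an infinitesimal rotation about the origin. Hence $u$ is tangential and
$s_e(u)=0$ for the edges of these triangles. Each remaining edge $e$ joins a
vertex $(x,0,z)$ to a vertex $(0,y,z')$, and Equation (\ref{eq:strain}) gives
\[
s_e(u)=4|y|z-|x|z'.
\]
This vanishes for the edges of type $aa'$, where $z=z'=0$, and for those of
type $bc$, where $|x|=2$, $|y|=1$ and $z'=2z$. Thus $u$ is a flex. Since
$u(\pm a)=3e_3$ and $u(\pm a')=-12e_3$, we have
\[
D(\lambda,u)=-2(3+3-12-12)\,e_3=36\,e_3\neq0.
\]

\medskip
\textbf{Case 2}: $g\geq2$. We modify the above torus away from the support of
its stress. Subdivide the edges $bc$ and $b\bar b$ at their midpoints
$k=(1,\frac12,\frac32)$ and $l=(2,0,0)$, and add the edge $kl$. This cuts a
triangle $\Delta=bkl$ off the face $bc\bar c\bar b$. Put $r=(-4,-1,-2)$. Then
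\[
r\times b=u(b),\qquad r\times k=\tfrac12\big(u(b)+u(c)\big),\qquad
r\times l=\tfrac12\big(u(b)+u(\bar b)\big)-4e_2 .
\]
Extend $u$ by putting $u(k)=r\times k$ and $u(l)=r\times l$. Then $u$ is an
infinitesimal rotation on $\Delta$. The displayed equations, and the fact that
$e_2$ is perpendicular to $b\bar b$, show that $s_e(u)=0$ for $e=kc$ and
$e=l\bar b$. Hence $u$ is still a flex.

Take a tetrahedron with base $\Delta$ and apex inside the tunnel, and drill
$g-1$ disjoint polyhedral holes through it which avoid $\Delta$. Triangulate
the boundary of the resulting solid without subdividing $\Delta$, and perturb
the new vertices slightly so that no face plane contains the origin. We obtain
an embedded surface $\Sigma$ of genus $g-1$ which meets the torus exactly in
$\Delta$. Replacing $\Delta$ by the other faces of $\Sigma$ gives an embedded
surface of genus $g$ with convex regular faces. We extend $u$ to a flex by
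putting $u(q)=r\times q$ at each new vertex $q$, and extend the stress by zero.
The defect is still $36\,e_3$.
\end{proof}

\section{Closing Remarks}

\noindent 1. Our counterexamples do not affect Theorem \ref{thm:weak}. The
differentiation in the proof of Proposition \ref{prop:generic} applies to any
stress which can be continued smoothly as the cone point moves, and the
Wachspress stress is of this kind. The stresses in Sections \ref{sec:counter}
and \ref{sec:genus} therefore cannot be continued in this way.\\

\noindent 2. When $d\geq4$ there are convex $d$-polytopes with complete graphs
and arbitrarily many vertices, so the graph $H$ in Theorem \ref{thm:ext} can be
any finite graph. Theorems \ref{thm:weak} and \ref{thm:ext} together show that
the cone over the resulting polytope is stress-flex orthogonal if and only if
the cone over $H$ is.\\

\noindent 3. Theorem \ref{thm:sphere} does not assume that the surface is
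orientable. It shows, for example, that the cone over a polygonal projective
plane with no singular faces is stress-flex orthogonal. For a surface with
$H^1(S;\bR)\neq0$ and no singular faces, we do not have a geometric description
of the cone points at which the pairing in Lemma \ref{lem:pairing} is non-zero.

\begin{thebibliography}{99}

\bibitem{Bal} M. L. Balinski, On the graph structure of convex polyhedra in
$n$-space, Pacific J. Math. 11 (1961), 431--434.

\bibitem{BR} E. D. Bolker and B. Roth, When is a bipartite graph a rigid
framework?, Pacific J. Math. 90 (1980), 27--44.

\bibitem{CGTW} R. Connelly, S. J. Gortler, L. Theran and M. Winter, The
stress-flex conjecture, arXiv:2404.15590 (2024).

\bibitem{CW} R. Connelly and W. Whiteley, Second-order rigidity and prestress
stability for tensegrity frameworks, SIAM J. Discrete Math. 9 (1996),
453--491.

\bibitem{CrW} H. Crapo and W. Whiteley, Plane self stresses and projected
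polyhedra I: the basic pattern, Structural Topology 20 (1993), 55--78.

\bibitem{Izm} I. Izmestiev, The Colin de Verdi\`ere number and graphs of
polytopes, Israel J. Math. 178 (2010), 427--444.

\bibitem{Max} J. C. Maxwell, On reciprocal figures and diagrams of forces,
Philos. Mag. (4) 27 (1864), 250--261.

\bibitem{PPW} E. Pachyli, R. Prosanov and M. Winter, Second-order rigidity of
coned polytope frameworks and the stress-flex conjecture from a vector-valued
Schl\"afli formula, arXiv:2607.14878 (2026).

\bibitem{Whi} W. Whiteley, Infinitesimal motions of a bipartite framework,
Pacific J. Math. 110 (1984), 233--255.

\bibitem{Win} M. Winter, Rigidity, tensegrity, and reconstruction of polytopes
under metric constraints, Int. Math. Res. Not. 2024, no. 9, 7721--7747.

\end{thebibliography}

\end{document}
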